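\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem,algorithm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\heta}{\hat\eta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kn}[1]{\|#1\|_{\mathrm{ker}}}
\newcommand{\para}[1]{\smallskip\par\noindent{\bf #1.}}

\title{Locally Private $k$-Means: One Round versus Two}
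\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that interaction is necessary for optimal $k$-means clustering in the local model of differential privacy (DP), and that two rounds suffice. Fix any $k\ge3$ and ask for approximation ratio $1+\alpha$ in high dimension. Previous algorithms have additive error $2^{\tilde O(1/\alpha^2)}\sqrt n$, and the known lower bound is $\Omega(\sqrt n)$. We prove that, up to a $\sqrt{nd}$ term and logarithmic factors, the optimal error is $2^{\Theta(1/\alpha)}\sqrt n$ with one round and $2^{\Theta(1/\sqrt\alpha)}\sqrt n$ with two rounds. No further interaction improves the second exponent. In particular, there is a ratio $1+\Theta(1/\log n)$ at which every one-round algorithm has error $n^{1-o(1)}$ while two rounds give $n^{1/2+o(1)}$. We also settle the case of ratio exactly one, where the optimal error is $\Theta(n/\log^2n)$ and one round attains it.
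\end{abstract}

\section{Introduction}

In the local model of differential privacy (DP) \citep{DMNS06,KLNRS11}, every user randomizes their own data before it reaches the analyzer. Deployed systems favor protocols with a single round of communication, so it is important to know when this restriction costs accuracy. It is known to do so for some supervised learning and convex optimization tasks \citep{KLNRS11,DF19,DF20}.

For $k$-means, the most studied problem of private unsupervised learning, the evidence has pointed the other way. Early local algorithms used several rounds and had large approximation ratios \citep{NS18,KS18,Stemmer20}. Then \citet{CGKM21} and, concurrently, \citet{CJN22} showed that one round suffices to come within a factor $1+\alpha$ of any non-private ratio. The best additive error known for this guarantee is about $(k^{O(\log(1/\alpha)/\alpha^2)}+k\sqrt d)\sqrt n/\eps$ \citep{DHS24}. To our knowledge, no interactive algorithm in the literature does better.

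The exponent $1/\alpha^2$ comes from random projection \citep{MMR19}, and it makes the error enormous even for three clusters. The lower bound of \citet{Stemmer20} is $\Omega(\sqrt n)$, with no dependence on $\alpha$. \citet{CGKM21} asked for the tight additive error in the non-interactive model. Behind this lie two basic questions. What is the true price of approaching the optimal cost? And is one round really as good as many?

\subsection{Our Contributions}

We answer both questions for every fixed $k\ge3$. An algorithm is a \emph{$(\kappa,t)$-approximation} if, on any $n$ points in the unit ball of $\R^d$, it outputs with probability $0.9$ a set of $k$ centers of cost at most $\kappa\cdot\opt+t$. Throughout, $0<\eps\le1$ and $n\ge2$, all algorithms are in the local model, and $c_0,C_0>0$ denote sufficiently small and large absolute constants.

With one round, the correct exponent is $1/\alpha$.

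\begin{theorem}\label{thm:one}
For all $k$ and $\alpha\in(0,1]$, there is a one-round $\eps$-DP $(1+\alpha,t)$-approximation algorithm for $k$-means with
$t=\big(2^{O(k^6/\alpha)}\sqrt{\log n}+O(k\sqrt d)\big)\sqrt n/\eps$.
\end{theorem}

\begin{theorem}\label{thm:one-lb}
Let $k\ge3$, $0<\alpha\le c_0/k$, $d\ge1/\alpha$ and $n\ge C_0k^2/\alpha^4$. Every one-round $\eps$-DP $(1+\alpha,t)$-approximation algorithm for $k$-means has
$t\ge c_0\min\{\alpha^3n/k,\ 2^{c_0/\alpha}\sqrt n/\eps\}$.
\end{theorem}

A second round lowers the exponent to $1/\sqrt\alpha$, and this cannot be improved.

\begin{theorem}\label{thm:two}
For all $k$ and $\alpha\in(0,1]$, there is a two-round $\eps$-DP $(1+\alpha,t)$-approximation algorithm for $k$-means with
$t=\big(2^{O(k^6/\sqrt\alpha)}(\log n)^{O(k^2)}+O(k\sqrt d)\big)\sqrt n/\eps$.
\end{theorem}

\begin{theorem}\label{thm:int-lb}
Let $k\ge3$, $0<\alpha\le c_0/\log^2k$, $d\ge1/\sqrt\alpha$ and $n\ge C_0k^8/\alpha^2$. Every fully interactive $\eps$-DP $(1+\alpha,t)$-approximation algorithm for $k$-means has
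$t\ge c_0\min\{\alpha n/k^3,\ 2^{c_0/\sqrt\alpha}\sqrt n/\eps\}$.
\end{theorem}

Both algorithms use only private randomness, and they run in time $\mathrm{poly}(n,d)$ for fixed $k$ and $\alpha$. The lower bounds allow shared randomness and unlimited computation. Theorems~\ref{thm:one-lb} and~\ref{thm:two} give what we believe is the first separation between interactive and non-interactive algorithms for $k$-means. In terms of $n$, it is nearly as large as possible.

\begin{corollary}
Fix $k\ge3$ and $\eps$, and let $d=\lceil\log^2n\rceil$. For some $\alpha=\Theta(1/\log n)$, ratio $1+\alpha$ requires additive error $\Omega(n/\log^3n)$ with one round, and is attained with error $2^{O(\sqrt{\log n})}\sqrt n$ with two rounds.
\end{corollary}

Finally, we determine the error when no multiplicative loss is allowed. Letting $\alpha\to0$ in earlier algorithms gives $n/(\log n)^{1/2-o(1)}$. Here one round turns out to be optimal.

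\begin{theorem}\label{thm:exact}
If $\eps^2n\ge2d$, there is a one-round $\eps$-DP $(1,t)$-approximation algorithm for $k$-means with $t=O\big(k^4n/\log^2(\eps^2n/d)\big)$. If $k\ge3$, $\eps^2n\ge k^{C_0}$ and $d\ge5\ln(\eps^2n)$, every fully interactive one has $t=\Omega\big(n/(k^3\log^2(\eps^2n))\big)$.
\end{theorem}

All our upper bounds replace the cost by a polynomial of degree about $m$ in quantities that are easy to estimate privately. The noise is then $2^{O(m)}\sqrt n$. A polynomial blurs the boundaries between clusters at resolution $1/m$, and in general this changes the cost by a $1/m$ fraction. That accounts for Theorem~\ref{thm:one}.

At an optimal solution, however, few points can lie near a boundary, since otherwise a random move of one center would be profitable. This suggests a loss of only $1/m^2$. The difficulty is that the resolution must be measured against how far a center can move, and a heavy cluster can hardly move at all. Our one-round lower bound exploits exactly this. The main new idea of the two-round algorithm is to use the first round to confine each center to an ellipsoid \emph{of small trace}. In the second round the users blur only at the scale of that ellipsoid. Because the trace is small, the same ellipsoid is the covariance of a Gaussian move that the center can afford.

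Several ingredients come from earlier work. Polynomial approximation was used for non-interactive private learning by \citet{ZMW17} and \citet{WGX18}. The norm in Section~\ref{sec:kernel} is a version of the factorization norm, whose role in local DP is due to \citet{ENU20}; see also \citet{WNM23} for random features in private estimation. That optimal quantizers have little mass near their boundaries was observed by \citet{Levrard18}, and Lemma~\ref{lem:margin} is an anisotropic form of this fact. Our lower bounds use moment matching in a hidden direction, following \citet{DKS17} and \citet{DF20}.

\para{Organization}
Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:one} gives the one-round algorithm. Section~\ref{sec:margin} proves the margin lemma and the upper bound of Theorem~\ref{thm:exact}. Section~\ref{sec:two} gives the two-round algorithm, Section~\ref{sec:lb} the lower bounds, and Section~\ref{sec:conc} some open questions. The proofs for Section~\ref{sec:prelim} are in the Appendix.

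\section{Preliminaries}\label{sec:prelim}

We write $\bB^d$ for the unit ball and $\bS^{d-1}$ for the unit sphere of $\R^d$. The notation $a\lesssim b$ means $a=O(b)$ with an absolute constant, and $\preceq$ is the positive semidefinite (PSD) order.

\subsection{$k$-Means and Privacy Models}

The input is a multiset $X\subseteq\bB^d$ of $n$ points, one per user. For $\bC=(c_1,\dots,c_k)$, put $z_j(x)=\|x-c_j\|^2$ and $\cost(\bC)=\sum_{x\in X}\min_jz_j(x)$, and let $\opt$ be the minimum cost. Projecting centers onto $\bB^d$ never increases the cost, so we take them in $\bB^d$. Moving such a center by $\mu$ changes each $z_j(x)$ by at most $4\mu$.

A protocol is \emph{$\eps$-DP} if, for every value of the shared randomness, changing one user's point changes the probability of any set of transcripts by a factor of at most $e^\eps$. In a \emph{one-round} protocol, no message depends on another user's messages. In a \emph{two-round} protocol, the analyzer makes one broadcast between two such rounds. A \emph{fully interactive} protocol is unrestricted. Privacy parameters add up under composition.

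\subsection{Kernel Sums}\label{sec:kernel}

\begin{definition}[Kernel Norm]
For a function $K(x,y)$, we write $\kn K\le B$ if there is a random pair of functions $(a,b)$ such that, for all $x$ and $y$, $|a(x)|\le1$, $\E\,b(y)^2\le B^2$ and $\E\,a(x)b(y)=K(x,y)$.
\end{definition}

\begin{lemma}\label{lem:calc}
The kernel norm is subadditive and submultiplicative. A function of $x$ alone or of $y$ alone has norm at most its supremum. Moreover, $\kn{\ip{\phi(x)}{\psi(y)}}\le2\sup\|\phi\|\sup\|\psi\|$, and $\kn{e^{-\lambda\|x-y\|^2}}\le2$ for all $\lambda>0$.
\end{lemma}

In particular $\kn{z_j}\le6$, where $z_j$ is viewed as a function of $(x,\bC)$.

\begin{lemma}[Sum Oracle]\label{lem:oracle}
If $\kn K\le B$, there is a one-round $\eps$-DP protocol with the following property. For any finite set $Y$ chosen independently of its messages, with probability $0.99$ it estimates $\sum_{x\in X}K(x,y)$ to within $O(B\sqrt{n\log(2|Y|)}/\eps)$ for all $y\in Y$.
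\end{lemma}

\subsection{Jackson Noise}

For an integer $m\ge1$, the Jackson density on $[-\pi,\pi]$ is proportional to $(\sin(m\theta/2)/\sin(\theta/2))^4$. It is an even trigonometric polynomial of degree less than $2m$, and $\E\theta^2\lesssim1/m^2$ \citep[Chapter~7]{DL93}. Given $y\in[-1,1]^s$, we draw $\theta_1,\dots,\theta_s$ independently from this density and set $\tilde y_i=\cos(\arccos y_i+\theta_i)$. Note that $|\tilde y_i-y_i|\le|\theta_i|$.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $y_1,\dots,y_s$ be $[-1,1]$-valued functions of $(x,\bC)$ with kernel norms at most $B$, where $B\ge1$. Let $F:[-1,1]^s\to[-1,1]$ be measurable; $F$ may depend on $x$ or on $\bC$, but not on both. Then $\kn{\E_\theta F(\tilde y)}\le(9B)^{2ms}$.
\end{lemma}

\subsection{Dimensionality Reduction}

We use the standard reduction of $k$-means to its principal subspace \citep{DFKVV04,FSS13}, with a noisy matrix. Let $S=\sum_{x\in X}xx^\top$ and $D=\min\{d,k+\lceil k/\alpha\rceil\}$.

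\begin{lemma}\label{lem:pca}
For some $\Delta=O(\sqrt{nd}/\eps)$, a one-round $\eps$-DP protocol outputs a matrix $\bar S$ such that $S\preceq\bar S\preceq S+2\Delta I$ with probability $0.99$. On this event, let $\bar\lambda_1\ge\bar\lambda_2\ge\cdots$ be its eigenvalues, let $V$ be the span of its top $D$ eigenvectors, and let $\bC^*$ be optimal among $k$-tuples in $V$. Then
\[
\cost(\bC^*)\le(1+\alpha)\opt+2k\Delta\qquad\text{and}\qquad\sum_{k<i\le D}\bar\lambda_i\le\opt+2D\Delta .
\]
\end{lemma}

Let $\cG$ be a $\mu$-net of $V\cap\bB^d$ of size $(nD)^{O(D)}$, where $\mu=1/(4nD)$. Let $\tilde\bC\in\cG^k$ be obtained by rounding $\bC^*$ to this net, so that $\cost(\tilde\bC)\le\cost(\bC^*)+1$.

\section{The One-Round Algorithm}\label{sec:one}

The users know nothing about the scale of the optimal clusters. We therefore need a kernel that approximates the cost multiplicatively at all scales at once.

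\begin{lemma}\label{lem:mult}
There is a function $K(x,\bC)$ with $\kn K\le2^{O(k^6/\alpha)}$ such that $|K(x,\bC)-z|\le\alpha z+1/n$ for all $x$ and $\bC$, where $z=\min_jz_j(x)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\ln(2k)$ and $H(v)=v\cdot\max\{0,1-|\log_2(v/2\Lambda)|\}$, with $H(0)=0$. This function is $O(1)$-Lipschitz and supported on $[\Lambda,4\Lambda]$, and $\sum_{\ell\in\mathbb Z}2^{-\ell}H(2^\ell z)=z$. As $z\le4$, the terms with $\ell<-2$ vanish. The terms with $\ell>L:=\lceil\log_2(4\Lambda n)\rceil$ vanish unless $z\le1/n$, so they sum to at most $1/n$.

For $g\in[-1,1]^k$, put $\chi(g)=\prod_j(1-g_j)^2$. Define $F(g)=H(-\ln\max_jg_j)/\chi(g)$ if $(2k)^{-4}\le\max_jg_j\le(2k)^{-1}$, and $F(g)=0$ otherwise. In the former region $\chi\ge1/4$. Hence $|F|\le16\Lambda$, and $F$ is $O(k^4)$-Lipschitz in each coordinate.

At scale $\ell$, take $g_j=\exp(-2^\ell z_j(x))$, so that $\chi(g)F(g)=H(2^\ell z)$. Let $K_\ell=\chi(g)\,\E F(\tilde g)$. Since $\chi(g)\le(1-e^{-2^\ell z})^2$, we have
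\[
|K_\ell-H(2^\ell z)|\lesssim\frac{k^5}{m}\min\{1,4^\ell z^2\}.
\]
Now set $K=\sum_{\ell=-2}^L2^{-\ell}K_\ell$. Because $\sum_\ell2^{-\ell}\min\{1,4^\ell z^2\}\le4z$, some $m=O(k^5/\alpha)$ gives the claimed accuracy. By Lemmas~\ref{lem:calc} and~\ref{lem:smooth}, $\kn K\le8\cdot9^k\cdot16\Lambda\cdot18^{2mk}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Run the protocols of Lemmas~\ref{lem:pca} and~\ref{lem:oracle} in parallel, each with privacy $\eps/2$, using the kernel of Lemma~\ref{lem:mult}. The kernel does not depend on $V$. Output the tuple $\hat\bC\in\cG^k$ with the smallest estimated sum. With probability $0.98$, all estimates have error at most $E=2^{O(k^6/\alpha)}\sqrt{n\log n}/\eps$. Then
\[
(1-\alpha)\cost(\hat\bC)\le(1+\alpha)\cost(\tilde\bC)+2E+2 .
\]
Apply Lemma~\ref{lem:pca} and replace $\alpha$ by $\alpha/10$.
\end{proof}

\section{Margins of Optimal Clusterings}\label{sec:margin}

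Let $\bC$ be optimal among the $k$-tuples in a subspace $V$. Partition $X$ into $X_1,\dots,X_k$ by nearest center, and let $n_j=|X_j|$. If $n_j>0$, then $c_j$ is the projection onto $V$ of the mean of $X_j$.

Fix $j\ne l$ with $v=c_l-c_j\ne0$, and let $\eta=\|v\|$. For $x\in X_j$, define the \emph{gap} $\gamma(x)=z_l(x)-z_j(x)\ge0$. Expanding the squares gives
\begin{equation}\label{eq:axis}
\ip{x-c_j}{v}=\frac{\eta^2-\gamma(x)}2,\qquad\ip{x-c_l}{v}=-\frac{\eta^2+\gamma(x)}2 .
\end{equation}
Let $T=\{x\in X_j:\gamma(x)\le\eta^2/8\}$.

\begin{lemma}[Margin]\label{lem:margin}
Let $q\in\{j,l\}$, let $Q$ be a PSD matrix with range in $V$, and put $s(x)=\|Q^{1/2}(x-c_q)\|$. Then
\[
\sum_{x\in T:\ \gamma(x)\le s(x)}s(x)\le6\,n_q\tr Q .
\]
\end{lemma}

\begin{proof}
We first show that $|T|\le n_l$. Move $c_l$ to $c_l-v/4$. This raises the cost of $X_l$ by $n_l\eta^2/16$. By~\eqref{eq:axis}, each $x\in T$ then saves $3\eta^2/16-3\gamma(x)/4\ge3\eta^2/32$ by switching to $l$. Optimality of $\bC$ gives $|T|\le n_l$.

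Now start again from $\bC$ and replace $c_q$ by $c_q+\xi$, where $\xi\sim\mathcal N(0,Q)$. With the partition unchanged, the expected cost rises by $n_q\tr Q$. Let every $x\in T$ switch to $l$ if that is cheaper. It saves at least
\[
\big(2Gs(x)-\gamma(x)\big)^+-\mathbf 1[q=l]\,\|\xi\|^2,
\]
where $G$ is a standard Gaussian depending on $x$. If $\gamma(x)\le s(x)$, the first term has expectation at least $s(x)\,\E(2G-1)^+\ge s(x)/3$. By optimality, one third of the sum in the statement is at most $(n_q+\mathbf 1[q=l]\,|T|)\tr Q\le2n_q\tr Q$.
\end{proof}

\para{Soft Assignments}
In the remaining algorithms, a randomized rule assigns $x$ to center $l$ with some probability $\pi_l(x,\bC)$, and we estimate the sum of
\begin{equation}\label{eq:soft}
K(x,\bC)=\sum_l\pi_l(x,\bC)\,z_l(x).
\end{equation}
Whatever the rule, this sum is at least $\cost(\bC)$. So the rule needs to be accurate only at \emph{one} near-optimal tuple. In bounding the sum we may use the same noise $\theta$ for all points, by linearity of expectation.

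\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
Given $\bC$, let $e_1,e_2,\dots$ be an orthonormal basis of its span, and put $y_i=\ip x{e_i}$. Assign $x$ to the center nearest to $\sum_i\tilde y_ie_i$. By Lemma~\ref{lem:smooth}, the kernel~\eqref{eq:soft} has norm at most $6k\cdot18^{2mk}$. We minimize its estimated sum over all $k$-tuples from a $(1/m^2)$-net of $\bB^d$. The estimation error is $2^{O(mk)}\sqrt{nd}/\eps$.

Take an optimal tuple in $V=\R^d$, and apply the rule to its rounding to the net. Let $\Theta=\|\theta\|$, so that $\E\Theta^2\lesssim k/m^2$. Suppose that $x\in X_j$ is assigned to $l\ne j$. Then, in the notation above for the optimal tuple, $\gamma(x)\le2\eta\Theta+O(\sqrt k/m^2)$. Hence either $\gamma(x)\lesssim\sqrt k/m^2$ or $0<\gamma(x)\le4\eta\Theta$.

Consider the points of the second kind. If $x\notin T$, then $\eta<32\Theta$, so $\gamma(x)\le128\Theta^2$. For $x\in T$, use Lemma~\ref{lem:margin} with $q=j$ and $Q=256\,\Theta^2vv^\top/\eta^2$. By~\eqref{eq:axis}, $s(x)\ge7\eta\Theta\ge\gamma(x)$, so these gaps sum to $O(n_j\Theta^2)$.

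Summing over $j$ and $l$, the soft cost of the rounded tuple is $\opt+O(k^2n/m^2)$. Take $m=\lfloor c\log(\eps^2n/d)/k\rfloor$ for a small absolute constant $c$. The estimation error is then at most $n(\eps^2n/d)^{-1/4}$. If $m=0$, the claimed bound is trivial.
\end{proof}

\section{From One Round to Two}\label{sec:two}

The loss $n/m^2$ above may be far larger than $\opt$. We now reduce it to about $\opt/m^2$. The protocol is shown in Algorithm~\ref{alg:two}, and its parts are defined in the next two subsections.

\begin{algorithm}[h]
\caption{Two-Round Algorithm for $k$-Means.}\label{alg:two}
\begin{enumerate}[nosep]
\item \textbf{First round.} With privacy $\eps/4$ each, compute $\bar S$ by Lemma~\ref{lem:pca}, and $k$ centers $\bA$ by Theorem~\ref{thm:one} with ratio $2$. Abort if $\bar S$ is not PSD. Otherwise broadcast $\bar S$ and $\bA$.
\item \textbf{Second round.} With privacy $\eps/2$, run Lemma~\ref{lem:oracle} for the kernel $K(x,(\sigma,\bC))$, where $\sigma$ is a cell and $\bC\in\cG^k$ lies in $\sigma$.
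\item Find the pair $(\sigma,\bC)$ with the smallest estimated sum, and output $\bC$.
\end{enumerate}
\end{algorithm}

We condition on the success of the first round, which has probability at least $0.97$. Thus $\cost(\bA)\le2\opt+t_1$, where $t_1=(2^{O(k^6)}\sqrt{\log n}+O(k\sqrt d))\sqrt n/\eps$. Put
\[
U=2\opt+t_1+2D\Delta+1 .
\]
This number is used only in the analysis. It bounds $\cost(\bA)$, $\cost(\bC^*)$ and $\tau:=\sum_{k<i\le D}\bar\lambda_i$. We write $\bC^*=(c_1^*,\dots,c_k^*)$, and denote its clusters and their sizes by $X_j$ and $n_j$.

\subsection{Localizing the Centers}

Let $\Pi_V$ be the projection onto $V$, and let $\Pi$ be the projection onto the top $\min\{k,d\}$ eigenvectors of $\bar S$. Define
\[
\Sigma=(\Pi_V-\Pi)\bar S(\Pi_V-\Pi),\qquad M=\tfrac13\big(\Pi+\Sigma/\tau+\Pi_V/D\big),
\]
omitting the middle term if $\tau=0$. Then $\tr M\le k$ and $\Pi_V/(3D)\preceq M\preceq\Pi_V$. For $v\in V$, let $\|v\|_M=\|M^{-1/2}v\|$, so that $\|v\|\le\|v\|_M\le\sqrt{3D}\|v\|$.

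\begin{lemma}\label{lem:local}
If $n_j>0$, some $a\in\bA$ satisfies $\|c_j^*-\Pi a\|_M\le6\sqrt{U/n_j}$.
\end{lemma}

\begin{proof}
By averaging, some $x\in X_j$ and $a\in\bA$ have $\|x-c_j^*\|^2+\|x-a\|^2\le2U/n_j$. So $\|c_j^*-a\|\le2\sqrt{U/n_j}$, and $\|\Pi(c_j^*-a)\|_M\le2\sqrt{3U/n_j}$. The remaining component $w=(\Pi_V-\Pi)c_j^*$ is a projection of the mean of $X_j$. Since $S\preceq\bar S$, this gives $n_jww^\top\preceq\Sigma\preceq3UM$. Hence $\|w\|_M\le\sqrt{3U/n_j}$.
\end{proof}

A \emph{cell} consists of a point $a_j\in\bA$ and a power of two $\rho_j\in[n^{-1/2},14\sqrt D]$ for each $j$, together with a power of two $\heta_{jl}\in[2/n,4]$ for each unordered pair $\{j,l\}$. A tuple in $V\cap\bB^d$ \emph{lies in} the cell if
\[
\|c_j-\Pi a_j\|_M\le\rho_j\quad\text{and}\quad\|c_j-c_l\|\le\heta_{jl}\qquad\text{for all }j\ne l .
\]
There are $(k\log(nD))^{O(k^2)}$ cells. We discard those that contain no tuple of $\cG^k$. In each of the others we fix one such tuple $\bC^\circ$.

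The \emph{correct cell} $\sigma^*$ is defined as follows. Take $a_j$ from Lemma~\ref{lem:local}, or arbitrarily if $n_j=0$. Let $\rho_j$ be the least power of two that is at least $\max\{2\|c^*_j-\Pi a_j\|_M,n^{-1/2}\}$. Let $\heta_{jl}$ be the least power of two that is at least $2\max\{\|c_j^*-c_l^*\|,1/n\}$. Both $\bC^*$ and $\tilde\bC$ lie in $\sigma^*$, and
\begin{equation}\label{eq:rho}
n_j\rho_j^2\le576\,U\qquad\text{for all }j .
\end{equation}

\subsection{Comparing Centers Within a Cell}

Fix a cell and a pair of indices. Name them $p,q$ so that $\rho_p\le\rho_q$, and write $\heta=\heta_{pq}$ and $\omega=\min\{\rho_q,\heta\}$. On $V$, define
\[
N=\big(\rho_q^{-2}M^{-1}+\heta^{-2}I\big)^{-1},
\]
and extend $N$ by zero. Then $N\preceq\rho_q^2M$ and $N\preceq\omega^2I$. The \emph{range} of the pair at $x$ is
\[
R_{pq}(x)=R_{qp}(x)=9\,\|N^{1/2}(x-c_p^\circ)\|+8\,\heta\,(\omega+\rho_p).
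\]
A user can compute it after the first round. Let $z_j^\circ(x)=\|x-c_j^\circ\|^2$.

\begin{lemma}\label{lem:range}
For $\bC$ in the cell, $z_q-z_p=z_q^\circ-z_p^\circ+R_{pq}(x)\,y_{pq}(x,\bC)$, where $|y_{pq}|\le1$ and $\kn{y_{pq}}\le3$.
\end{lemma}

\begin{proof}
Let $v=c_q-c_p$ and $v^\circ=c_q^\circ-c_p^\circ$. We have $\|v-v^\circ\|_M\le4\rho_q$ and $\|v-v^\circ\|\le2\heta$. Therefore $\|N^{-1/2}(v-v^\circ)\|\le\sqrt{20}$ and $\|v-v^\circ\|\le4\omega$. Expanding the squares,
\[
(z_q-z_p)-(z^\circ_q-z^\circ_p)=-2\big\langle N^{-1/2}(v-v^\circ),\,N^{1/2}(x-c_p^\circ)\big\rangle+b(\bC),
\]
where $b(\bC)=\|v\|^2-\|v^\circ\|^2+2\ip v{c_p-c_p^\circ}$. Here $|b(\bC)|\le8\heta\omega+4\heta\rho_p$. Divide by $R_{pq}(x)$. As $2\sqrt{20}<9$, the result lies in $[-1,1]$. By Lemma~\ref{lem:calc}, its two terms have norms at most $2$ and $1$.
\end{proof}

\para{The Assignment Rule}
Apply Jackson noise to the $\binom k2$ variables $y_{pq}$. Define noisy differences by $\Gamma_{qp}=z_q^\circ-z_p^\circ+R_{pq}\tilde y_{pq}$, $\Gamma_{pq}=-\Gamma_{qp}$ and $\Gamma_{ii}=0$. The \emph{plausible} centers for $x$ are
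\[
J(x)=\big\{l:\ \heta_{il}\le8(\|x-c_i^\circ\|+2\rho_i)\text{ for all }i\ne l\big\},
\]
with $J(x)=\{1\}$ if this set is empty. Assign $x$ to an index $l\in J(x)$ that minimizes $\max_{i\in J(x)}\Gamma_{li}$.

Let $K(x,(\sigma,\bC))$ be the soft cost~\eqref{eq:soft} of this rule in cell $\sigma$. Within a cell, the rule depends only on $x$ and $\tilde y$, so Lemma~\ref{lem:smooth} applies. Summing over the cells,
\begin{equation}\label{eq:norm-two}
\kn K\le(k\log(nD))^{O(k^2)}\cdot2^{O(mk^2)} .
\end{equation}

\subsection{Putting it Together}

\begin{lemma}\label{lem:loss}
$\sum_{x\in X}K(x,(\sigma^*,\tilde\bC))\le\cost(\bC^*)+O(k^5U/m^2+k^2)$.
\end{lemma}

\begin{proof}
We work in the cell $\sigma^*$. For $x\in X_j$, put $r(x)=\|x-c_j^*\|+\rho_j$ and $\gamma_i(x)=\|x-c_i^*\|^2-\|x-c_j^*\|^2\ge0$. By~\eqref{eq:rho}, $\sum_xr(x)^2\lesssim kU$.

\para{Plausible centers}
For $i\ne j$, we have $\|c_i^*-c_j^*\|\le2\|x-c_i^*\|\le2(\|x-c_i^\circ\|+2\rho_i)$, and also $1/n\le\rho_i$. Hence $j\in J(x)$. Every other $l\in J(x)$ has $\heta_{jl}\le8(\|x-c_j^\circ\|+2\rho_j)\le32\,r(x)$. For such $l$, the definition of the range, together with $\rho_p\le\rho_j$, gives
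\begin{equation}\label{eq:range-crude}
R_{jl}(x)\lesssim\heta_{jl}\,r(x).
\end{equation}

\para{Reduction to pairs}
Let $\Theta$ be the largest of the $|\theta_{pq}|$, so that $\E\Theta^2\lesssim k^2/m^2$. When the rule is run at $\tilde\bC$, we have $|\Gamma_{ij}-\gamma_i|\le\nu_i:=\Theta R_{ij}+8\mu$ for $i\ne j$. Suppose that the rule picks $l\ne j$. Then $\Gamma_{lj}\le\max_{i\in J(x)}\Gamma_{ji}$, and so
\[
\gamma_l\le\nu_l+\max_{i\in J(x)\setminus\{j\}}(\nu_i-\gamma_i)^+ .
\]
Thus either $\gamma_l\le2\nu_l$, or some $i$ has $\gamma_i\le\nu_i$ and $\gamma_l\le2\nu_i$. Writing $\lambda=4\Theta$, in both cases
\begin{equation}\label{eq:pairs}
\gamma_l\le\sum_{i\in J(x)\setminus\{j\}}\Big(\lambda R_{ij}\,\mathbf 1[\gamma_i\le\lambda R_{ij}]+32\mu\Big).
\end{equation}

\para{One pair}
Fix $j\ne l$. Let $W$ be the set of $x\in X_j$ with $l\in J(x)$ and $\gamma_l(x)\le\lambda R_{jl}(x)$. We claim that
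\begin{equation}\label{eq:onepair}
\sum_{x\in W}\lambda R_{jl}(x)\lesssim\lambda^2kU+1 .
\end{equation}
Let $v=c_l^*-c_j^*$ and $\eta=\|v\|$, and drop the subscripts from $R_{jl}$ and $\heta_{jl}$. If $\eta<1/n$, then $\heta<4/n$. By~\eqref{eq:range-crude}, $\lambda R\lesssim\lambda^2r^2+n^{-2}$, and the claim follows. So assume $\eta\ge1/n$, in which case $\heta\le4\eta$. Let $T$ be as in Section~\ref{sec:margin}.

If $x\in W\setminus T$, then $\lambda R>\eta^2/8$. Hence $\lambda R\le8\lambda^2R^2/\eta^2\lesssim\lambda^2r^2$ by~\eqref{eq:range-crude}. These terms sum to $O(\lambda^2kU)$.

For $x\in W\cap T$, write $\{j,l\}=\{p,q\}$ as in the definition of the range, and let $M'=M+vv^\top/\eta^2$. By~\eqref{eq:axis}, $\|M'^{1/2}(x-c_q^*)\|\ge7\eta/16$. Moreover,
\[
\|N^{1/2}(x-c_p^\circ)\|\le\rho_q\|M^{1/2}(x-c_q^*)\|+\omega(\eta+2\rho_p).
\]
Each of $\omega\eta$, $\omega\rho_p$, $\heta\omega$ and $\heta\rho_p$ is $O(\eta\rho_q)$. Therefore $R(x)\le C\rho_q\|M'^{1/2}(x-c_q^*)\|$ for an absolute constant $C$. Apply Lemma~\ref{lem:margin} with $Q=(C\lambda\rho_q)^2M'$. On $W\cap T$ we have $\gamma_l\le\lambda R\le s$, so
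\[
\sum_{x\in W\cap T}\lambda R(x)\le6\,n_q\tr Q\lesssim\lambda^2n_q\rho_q^2(k+1)\lesssim\lambda^2kU
\]
by~\eqref{eq:rho}. This proves~\eqref{eq:onepair}.

Finally, sum~\eqref{eq:pairs} over all points, use~\eqref{eq:onepair} for each pair, and take expectations. Measuring distances to $\tilde\bC$ instead of $\bC^*$ adds at most $4\mu n\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Privacy follows by composition. Choose $m=O(k^{5/2}/\sqrt\alpha)$ so that the loss in Lemma~\ref{lem:loss} is at most $\alpha U+O(k^2)$. By~\eqref{eq:norm-two} and Lemma~\ref{lem:oracle}, with probability $0.99$ all estimates have error at most $E=2^{O(k^5/\sqrt\alpha)}(\log n)^{O(k^2)}\sqrt n/\eps$. A soft cost is never below the true cost, so the output has cost at most
\[
\cost(\bC^*)+\alpha U+O(k^2)+2E\le(1+3\alpha)\opt+\alpha t_1+O(k\Delta+k^2)+2E .
\]
Here we used $\alpha D\le3k$. Replace $\alpha$ by $\alpha/3$.
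\end{proof}

For fixed $k$ and $\alpha$, both algorithms examine polynomially many candidates. The coefficients in Lemma~\ref{lem:smooth} are integrals in a constant number of variables, and inverse-polynomial accuracy suffices for them. This gives the claimed running time in real arithmetic.

\section{Lower Bounds}\label{sec:lb}

\subsection{Hiding a Direction}

Let $u$ be uniform on $\bS^{m-1}$, where $m\ge3$. For a signed measure $\psi$ on $[-1,1]$, let $\psi_u$ be the signed measure on $\bS^{m-1}$ in which $s=\ip ux$ is distributed as $\psi$ and $x$ is uniform given $s$. Call $\psi$ \emph{$m$-balanced} if it is supported on $[-1/2,1/2]$, has total variation at most $2$, and annihilates all polynomials of degree less than $m$.

\begin{lemma}\label{lem:cancel}
If $\psi$ is $m$-balanced and $|\phi|\le1$, then $\E_u(\int\phi\,d\psi_u)^2\lesssim e^{-m/4}$.
\end{lemma}

\begin{proof}
We use the Funk--Hecke and Laplace formulas \citep[Chapter~2]{AH12}. The map from $\phi$ to the function $u\mapsto\int\phi\,d\psi_u$ multiplies spherical harmonics of degree $\ell$ by $\int P_\ell\,d\psi$. Here $P_\ell(s)=\E(s+i\sqrt{1-s^2}\,\zeta)^\ell$ is a polynomial of degree $\ell$, and $\zeta$ is a coordinate of a uniform point of $\bS^{m-2}$. The multiplier vanishes for $\ell<m$. For $\ell\ge m$ and $|s|\le1/2$,
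\[
|P_\ell(s)|\le2^{-m/2}+\Pr[|\zeta|>1/2]\lesssim e^{-m/8}.
\]
Parseval's identity completes the proof.
\end{proof}

The next lemma uses the product structure of transcripts, as do \citet{JMNR19} and \citet{DR19}.

\begin{lemma}\label{lem:info}
Let $\psi$ be $m$-balanced, and let $P_u$ and $P'_u=P_u+p\,\psi_u$ be distributions on $\bB^d$, where the sphere may be rescaled by a fixed factor. Run an $\eps$-DP protocol on $n$ independent samples. Suppose that the protocol has one round, or that $P_u$ does not depend on $u$. Then the total variation distance between the two transcript distributions, averaged over $u$, is $O(\eps p\sqrt n\,e^{-m/8})$.
\end{lemma}

\begin{proof}
Fix the shared randomness. We write probabilities as for discrete messages; densities are handled in the same way. A transcript $\pi$ has probability $\prod_iq_i(\pi|x_i)$, and by privacy $q_i(\pi|x)\le e^\eps q_i(\pi|x')$ for all $x,x'$. The likelihood ratio of $P'_u$ to $P_u$ is $\prod_i(1+a_i)$, where
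\[
a_i=\frac{p\int q_i(\pi|x)\,d\psi_u(x)}{\int q_i(\pi|x)\,dP_u(x)} .
\]
The factor $1+a_i\in[e^{-1},e]$ is itself the likelihood ratio for changing only the distribution of user $i$. So $\E a_i=0$ under $P_u$, and the Kullback--Leibler divergence is $-\sum_i\E\ln(1+a_i)\lesssim\sum_i\E a_i^2$.

Let $\phi_{i,\pi}(x)=q_i(\pi|x)/q_i(\pi|0)-1$, so that $|\phi_{i,\pi}|\le2\eps$. Since $\psi$ has total mass zero, $|a_i|\le ep\,|\int\phi_{i,\pi}\,d\psi_u|$. If $P_u$ does not depend on $u$, neither does the law of $\pi$. In a one-round protocol, $\phi_{i,\pi}$ depends only on the message of user $i$, whose law is at most $e$ times its law on input $0$. In both cases Lemma~\ref{lem:cancel} gives $\E_u\E a_i^2\lesssim\eps^2p^2e^{-m/4}$. Now apply Pinsker's and Jensen's inequalities.
\end{proof}

\subsection{One Round}

The hard instance has $k+1$ heavy locations on the line through $u$. They leave only two competitive solutions, whose boundaries differ by a tiny shift. Which of the two is better is decided by a few light points. The heavy points reveal $u$, but only after the light points have been reported.

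\begin{proof}[Proof of Theorem~\ref{thm:one-lb}]
Let $m=\lfloor10^{-5}/\alpha\rfloor$ and $\delta=1/(32m)$. Then $3000\alpha\le\delta\le\min\{1/(4k),1/2000\}$.

\para{Light points}
A unit vector $x$ with $\ip ux=s$ has squared distance $1+f_h(s)$ to the set $\{-u/2,(1/2+h)u\}$, where
\[
f_h(s)=\min\{1/4+s,\ (1/2+h)^2-(1+2h)s\}.
\]
On $[-1/2,1/2]$, the function $g=(f_{\delta/2}-f_0)/\delta$ satisfies $0\le g\le1$, $g(0)=0$ and $g(\delta)\ge1/4$.

No polynomial of degree $m$ is within $1/16$ of $g$ on this interval. Such a polynomial would rise by $1/8$ on $[0,\delta]$, while Bernstein's inequality bounds its derivative there by $3m$. By duality, there are probability measures $\mu_0,\mu_1$ on $[-1/2,1/2]$ with the same first $m$ moments and $\E_{\mu_1}g-\E_{\mu_0}g\ge1/8$. Let $\bar g$ be the average of these two expectations. Note that $\mu_1-\mu_0$ is $m$-balanced.

\para{The instance}
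For a small absolute constant $c$, let
\[
N=\min\{\delta^2n/(64k),\ c\,e^{m/8}\sqrt n/\eps\},\qquad H=16N/\delta^2,\qquad\delta'=\delta\sqrt{1+\delta\bar g/8}.
\]
The heavy locations are the multiples of $u$ with coefficients
\[
h_1=\tfrac12,\quad h_2=\tfrac12+\delta,\quad h_3=\tfrac12+\delta+\delta',\quad\text{and}\quad-\tfrac12-\tfrac i{2k}\ \ (0\le i\le k-3).
\]
Given $b\in\{0,1\}$, each user independently draws a light point from $(\mu_b)_u$ with probability $N/n$. Each heavy location is drawn with probability $H/n$, except that $-u/2$ receives all the remaining probability, which is at least $H/n$.

Let $\bC_{\rm I}$ merge $h_2$ and $h_3$ at their midpoint and place a center on every other heavy location. Let $\bC_{\rm II}$ merge $h_1$ and $h_2$ instead. Their expected heavy costs are $8N+\delta N\bar g$ and $8N$, both at most $9N$. A light point pays $\delta g(s)$ more in $\bC_{\rm II}$ than in $\bC_{\rm I}$.

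The assumption on $n$ makes $N\delta^2/k$ large. By Chebyshev's inequality, the following all hold with probability $0.99$:
\begin{itemize}[nosep]
\item every heavy count is within a factor $1\pm\delta^2$ of its mean;
\item there are at most $2N$ light points;
\item the sum of $g$ over the light points is within $N/64$ of $N\,\E_{\mu_b}g$.
\end{itemize}
Assume this event. Then $\opt\le18N$, and
\[
\big|\cost(\bC_{\rm II})-\cost(\bC_{\rm I})-\delta N(\E_{\mu_b}g-\bar g)\big|\le\delta N/64+18\delta^2N .
\]
So $\bC_{\rm I}$ is cheaper by at least $\delta N/32$ if $b=1$, and $\bC_{\rm II}$ is cheaper by at least $\delta N/32$ if $b=0$.

\para{A good solution reveals $b$}
Take any $\bC$, and group the heavy locations by nearest center. If two locations at distance at least $2\delta$ share a center, the cost is at least $(1-\delta^2)\cdot2H\delta^2\ge31N$. Otherwise the grouping is that of $\bC_\iota$ for some $\iota\in\{{\rm I},{\rm II}\}$, which we call the type of $\bC$.

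In the latter case, let $\beta$ be the largest distance between corresponding centers of $\bC$ and $\bC_\iota$. The centers of $\bC_\iota$ are the means of their groups under the expected counts. Hence the heavy cost of $\bC$ exceeds that of $\bC_\iota$ by at least $H\beta^2/2-18\delta^2N$. Its light cost is lower by at most $8N\beta$. Minimizing over $\beta$ gives $\cost(\bC)\ge\cost(\bC_\iota)-20\delta^2N$. Therefore every $\bC$ of cost at most $\opt+\delta N/64$ has the cheaper type.

Suppose that $t\le\delta N/128$. Since $\alpha\opt\le18\alpha N\le\delta N/128$, the output and $u$ together determine $b$ with probability at least $0.89$. For small $c$, this contradicts Lemma~\ref{lem:info} with $p=N/n$. Thus $t>\delta N/128$, as claimed.
\end{proof}

\subsection{Any Number of Rounds}

Against an interactive protocol, nothing in the instance may reveal $u$. We instead perturb the uniform distribution on a sphere so that one direction becomes slightly better for splitting it. For a distribution $P$, let $\cost_P$ and $\opt_P$ denote expected cost per point and its minimum.

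\begin{lemma}\label{lem:plant}
Let $m$ be large, and let $\nu$ be uniform on $\bS^{m-1}$. There is an $m$-balanced $\psi$ such that, for all $u$, $\nu+\psi_u$ is a probability distribution whose optimal $2$-means cost is less than that of $\nu$ by $\Omega(1/m^2)$.
\end{lemma}

\begin{proof}
An optimal pair of centers for $\nu$ consists of the means of two complementary caps. After a rotation, the caps are $\{s>s_0\}$ and $\{s<s_0\}$, where $s=\ip ux$ and $s_0\ge0$. Let $\eta$ be the distance between the centers, and let $p=\Pr[s>s_0]\le1/2$. The improvement over the cost $1$ of the origin is
\[
p(1-p)\eta^2=\frac{(\E\,s\mathbf 1[s>s_0])^2}{p(1-p)} .
\]
Comparing with two hemispheres, this is at least $(\E|s|)^2\gtrsim1/m$. By the Cauchy--Schwarz inequality, it is at most $2\,\E s^4/s_0^2\lesssim1/(ms_0)^2$. Hence $\eta\gtrsim m^{-1/2}$ and $s_0\lesssim m^{-1/2}$. With these centers, the cost of a point is an affine function of $s$ minus $\eta|s-s_0|$.

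Let $w=1/(16m)$. For $|i|\le m$, let $\upsilon_i$ be uniform on the interval of length $w$ centered at $s_0+iw$, and let $b_i=4^{-m}\binom{2m}{m+i}$. For a small absolute constant $c$, set
\[
\psi=c\sum_{|i|\le m}(-1)^{i+1}b_i\upsilon_i .
\]
This is a finite difference of order $2m$ supported in $[-1/4,1/4]$, so it is $m$-balanced.

Since $b_i\lesssim m^{-1/2}e^{-i^2/(2m)}$, the density of $\psi$ on the $i$th interval is $O(c\sqrt m\,e^{-i^2/(2m)})$ in absolute value. The density of $s$ under $\nu$ is $\Omega(\sqrt m\,e^{-ms^2})$ there, and $ms^2\le O(1)+i^2/(64m)$. So $\nu+\psi_u\ge0$.

The second difference of $|i|$ is $2\cdot\mathbf 1[i=0]$. Therefore
$\sum_i(-1)^i|i|\,b_i=-2\cdot4^{-m}\binom{2m-2}{m-1}\le-b_0/2$, and
\[
\int|s-s_0|\,d\psi\ge cw\,(b_0/2-b_0/4)\gtrsim m^{-3/2}.
\]
The cost of the same two centers thus drops by $\Omega(\eta m^{-3/2})=\Omega(1/m^2)$.
\end{proof}

\begin{proposition}\label{prop:int}
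There are absolute constants $c,C>0$ with the following property. Let $k\ge3$, $d\ge m\ge C\log k$, $n\ge Ck^8m^4$ and $0\le\alpha\le c/m^2$. Every fully interactive $\eps$-DP $(1+\alpha,t)$-approximation algorithm has
\[
t\gtrsim\frac1{k^2m^2}\min\{n/k,\ e^{m/8}\sqrt n/\eps\}.
\]
\end{proposition}

\begin{proof}
Let $r=1/(8k)$ and $p=\min\{1/k,\ c\,e^{m/8}/(\eps\sqrt n)\}$. Let $P$ put mass $p$ uniformly on the sphere $r\bS^{m-1}$. It puts mass at least $p$ on each of the points $(i/k)e_1$ for $1\le i\le k-2$, and no mass elsewhere. Let $P'_u=P+p\,\psi_u$, where $\psi$ is from Lemma~\ref{lem:plant} and the sphere is rescaled by $r$.

We have $\opt_P\le pr^2$. So an optimal solution for $P$ has a center within $r$ of each of the $k-2$ points, and one within $2r$ of the origin. The former centers are distinct and serve no point of the sphere. Hence at most two centers serve the sphere. By Lemma~\ref{lem:plant},
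\[
\opt_{P'_u}\le\opt_P-G,\qquad\text{where }G=\Omega(pr^2/m^2).
\]

Let $\bC$ be the output on samples from $P$. It is independent of $u$, so Lemma~\ref{lem:cancel} gives $\E|\cost_{P'_u}(\bC)-\cost_P(\bC)|\lesssim p\,e^{-m/8}$. As $m\ge C\log k$, with probability $0.99$ we get
\begin{equation}\label{eq:bad}
\cost_{P'_u}(\bC)\ge\opt_P-G/4\ge\opt_{P'_u}+3G/4 .
\end{equation}
By Lemma~\ref{lem:info}, \eqref{eq:bad} also holds with probability $0.98$ for the output on samples from $P'_u$.

For $n$ samples from any distribution $P'$ on the unit ball, the expectation of $\sup_{\bC}|\cost(\bC)-n\cost_{P'}(\bC)|$ is $O(k\sqrt n)$, where the centers range over the ball \citep{BDL08}. Our assumptions make $p\sqrt n/(k^3m^2)$ large. So, with probability $0.99$, this supremum is at most $nG/12$. Also $\alpha\opt_{P'_u}\le\alpha pr^2\le G/8$. When all these events and the approximation guarantee hold, $3nG/4\le nG/8+nG/4+t$. Thus $t\ge3nG/8$.
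\end{proof}

Theorem~\ref{thm:int-lb} follows by taking $m=\lfloor\sqrt{c/\alpha}\rfloor$. The lower bound of Theorem~\ref{thm:exact} follows by taking $\alpha=0$ and $m=\lceil4\ln(\eps^2n)\rceil$.

\section{Conclusions and Open Questions}\label{sec:conc}

For every fixed $k\ge3$, we have found the exponent of the additive error of locally private $k$-means, up to constant factors, for every number of rounds. One round is not optimal, two rounds are, and the difference disappears when the ratio is exactly one.

Our bounds are not tight in $k$. We did not optimize the factor $k^6$ in the exponent, and for constant $\alpha$ and growing $k$ the algorithms of \citet{CGKM21} and \citet{DHS24} remain better than ours. It would be interesting to determine the joint dependence on $k$ and $\alpha$.

Our lower bounds use a third center, so the one-round exponent for $k=2$ is open. They also require the dimension to grow with $1/\alpha$. We do not know the optimal rates in fixed dimension.

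\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
For a sum of kernels with bounds $B_i$, use the $i$th representation with probability $B_i/\sum_jB_j$, and divide its $b$ by this probability. For a product, multiply independent representations. Functions of one argument are immediate.

For an inner product, rescale so that $\sup\|\phi\|=1$. With $g$ a standard Gaussian vector, take $a=\|\phi(x)\|\sign\ip g{\phi(x)}$ and $b=\sqrt{\pi/2}\,\ip g{\psi(y)}$. For the Gaussian kernel, take $a=\cos(\ip wx+\varphi)$ and $b=2\cos(\ip wy+\varphi)$, where $w\sim\mathcal N(0,2\lambda I)$ and $\varphi$ is a uniform phase \citep{RR07}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Let $\beta=(e^\eps-1)/(e^\eps+1)\ge\eps/3$. User $i$ draws $(a_i,b_i)$ independently of the data. The user sends this pair together with a random sign $\sigma_i$ of mean $\beta a_i(x_i)$. This is $\eps$-DP.

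The variables $\sigma_ib_i(y)/\beta$ are independent, with means $K(x_i,y)$ and second moments at most $v=B^2/\beta^2$. Let $L=\ln(200|Y|)$. Clip each variable at $\pm\sqrt{vn/L}$, and add them up. The total bias is at most $\sqrt{vnL}$. By Bernstein's inequality, the deviation is $O(\sqrt{vnL})$ except with probability $2e^{-L}$. Take a union bound over $Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
The function $\varphi\mapsto F(\cos\varphi_1,\dots,\cos\varphi_s)$ is even in each variable. Convolving it with the Jackson density in each variable leaves a cosine polynomial. Hence
\[
\E F(\tilde y)=\sum_{r\in\{0,\dots,2m\}^s}F_r\prod_iT_{r_i}(y_i),
\]
where $T_r$ is the Chebyshev polynomial and $|F_r|\le2^s$. Each $F_r$ depends on $x$ alone or on $\bC$ alone. The recurrence $T_{r+1}=2yT_r-T_{r-1}$ gives $\kn{T_r(y_i)}\le(3B)^r$. So the norm is at most $(4m+2)^s(3B)^{2ms}\le(9B)^{2ms}$.
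\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pca}]
With $\beta$ as above, user $i$ sends a matrix $G_i$ of independent standard Gaussians and a sign $\sigma_i$ of mean $\beta\|x_i\|^2\sign(x_i^\top G_ix_i)$. Let $\hat S$ be the symmetric part of $\sqrt{\pi/2}\,\beta^{-1}\sum_i\sigma_iG_i$. Then $\E\hat S=S$. For a unit vector $v$, the variable $\sigma_iv^\top G_iv$ is $O(1)$-subgaussian. A union bound over a $(1/4)$-net of the sphere gives $\|\hat S-S\|\le\Delta$ with probability $0.99$. Put $\bar S=\hat S+\Delta I$.

The eigenvalues $\lambda_i$ of $S$ satisfy $\sum_{i>k}\lambda_i\le\opt$, since optimal centers span at most $k$ dimensions. Also $\bar\lambda_i\le\lambda_i+2\Delta$. This proves the second inequality.

The first inequality is trivial if $D=d$. Otherwise $\bar\lambda_{D+1}\le\alpha\opt/k+2\Delta$. An optimal cluster with size $n_j$ and mean $c_j$ has $n_jc_jc_j^\top\preceq S\preceq\bar S$. Projecting $c_j$ onto $V$ therefore adds $n_j\|c_j-\Pi_Vc_j\|^2\le\bar\lambda_{D+1}$ to its cost. Sum over the $k$ clusters.
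\end{proof}

\end{document}
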